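# Supervisor Synthesis to Thwart Actuator Attackers That Eavesdrop on Control Commands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every command that a supervisor issues tells an eavesdropper something about the plant. We study the problem of finding a discrete-event supervisor that no covert actuator attacker can defeat, where the attacker knows the supervisor, reads its commands, and otherwise observes no more than the supervisor does. This problem and its special case, supervisor obfuscation, were posed in 2018, and their decidability was left open. We first consider deterministic supervisors that send a command after every sensor reading. We show that both problems are then decidable and ACKERMANN-complete, and that finite-state supervisors suffice. Synthesis becomes undecidable if the supervisor must be nonblocking, and both problems become undecidable if commands are sent only when they change. We then show that randomization removes these obstacles. Under either transmission rule, if a nonblocking resilient randomized supervisor exists, then a supremal one exists, is finite-state, and is computable in doubly exponential time. Finally, we show that the assumptions on the attacker's observations cannot be dropped.

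## I. Introduction

In a networked control system, sensor readings and control commands travel over channels that an adversary may read and modify. An intelligent adversary knows the plant and the controller, and acts only when it cannot be caught before the damage is done. A designer therefore needs to know whether some controller defeats all such adversaries, and how to compute one.

Su [1] raised this question for sensor attacks in the Ramadge–Wonham framework [2]. Later work solved it for a given sensor attack model [3], and for covert attackers that can alter every reading [4]. For actuator attacks, Lin et al. [5] introduced a covert attacker that eavesdrops on the commands. They characterized the supervisors that it can defeat, and left resilient synthesis as future work. Zhu, Lin and Su [6] posed the *obfuscation* problem, which asks for a resilient supervisor with a prescribed closed-loop behavior. The methods of [6] and [7] search through supervisors of increasing size, so they cannot certify that no solution exists.

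Tai, Lin and Su [8] describe decidability for covert actuator attacks as open, and prove it for a variant of obfuscation. In their variant, only an observable event that the last command disabled raises an alarm, and the attacker may never raise one, even while inflicting damage. Such an attacker stays covert simply by not enabling those events. In the model of [5]–[7], covertness depends on what the attacker can infer from the commands, and hence on the supervisor being designed.

In this paper we settle these problems in the setting of [5], [6], where the attacker observes the events that it can attack and has no sensors beyond the supervisor's. We treat both transmission protocols in use. The results are as follows.

| Supervisor | Command after every reading [5], [6] | Command only on change [7] |
|---|---|---|
| Deterministic | ACKERMANN-complete (Theorems 1, 2) | undecidable (Theorem 4) |
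| Deterministic, nonblocking | undecidable (Theorem 3) | undecidable (Theorem 4) |
| Randomized, nonblocking or not | supremal solution in doubly exponential time (Theorem 5) | the same (Theorem 5) |

The lower bounds hold even when the supervisor observes every event. Those in the first row hold both for plain safety and for obfuscation.

The reason is a counting effect. A supervisor protects a vulnerable history by issuing the same commands along another history, in which an attack would be caught. A deterministic supervisor can issue only one command per history. So the *number* of histories that the attacker confuses matters, and these numbers behave like counters. A randomized supervisor can use one history to protect several others at once.

Several ideas come from elsewhere. Chatterjee and Doyen [9] counted indistinguishable histories to analyze pure strategies in stochastic games. Our search tree is of the kind used for well-structured systems [10], and our lower bounds start from results of Schnoebelen [11] and Mayr [12] on counter machines. For opacity, iterated pruning against an observer that knows the supervisor appears in [13], and the benefit of nondeterministic supervisors in [14]. Theorem 6 uses the classical device of comparing successive machine configurations through incomparable observations [15].

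Section II formulates the problems. Section III gives a synthesis procedure for deterministic supervisors, and Section IV proves the lower bounds. Section V constructs the supremal randomized supervisor, and Section VI concludes. A small tank example illustrates the definitions and both procedures.

## II. A Resilient Synthesis Problem

### A. Preliminaries on supervisory control

A plant is a deterministic finite automaton $G=(X,\Sigma,\xi,x_0,X_m)$ with a partial transition function $\xi$. It has a set $X_{bad}$ of damage states, which have no outgoing transitions. For $E\subseteq X$, let $\xi(E,\sigma)$ be the set of $\sigma$-successors of states in $E$. The controllable and observable events are $\Sigma_c$ and $\Sigma_o$. The set of *commands* is $\Gamma=\{\gamma\subseteq\Sigma\mid\Sigma_{uc}\subseteq\gamma\}$, where $\Sigma_{uc}=\Sigma\setminus\Sigma_c$.

A *decision point* is a word $p\in(\Gamma\Sigma_o)^*$. It records the commands issued and the events observed so far. A *supervisor* $V$ maps each decision point $p$ to a nonempty set $V(p)\subseteq\Gamma$, from which the next command is drawn uniformly at random. It is *deterministic* if every $V(p)$ is a singleton, and *finite-state* if a finite automaton computes $V(p)$ from $p$.

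A *nominal run* starts in $x_0$ with a command from $V(\epsilon)$. It may be extended by any event that is defined at the current state and belongs to the current command. An observable event completes a decision point $p$, and is followed by a command from $V(p)$. The *history* of a run is $p\gamma$, where $p$ is its last decision point and $\gamma$ its current command. The event strings of nominal runs form $L(V/G)$. We call $V$ *nonblocking* if every nominal run extends to one that ends in $X_m$.

A *specification* is a pair of nonempty prefix-closed regular languages $K_1\subseteq K_2\subseteq L(G)$, given by deterministic automata, such that no string of $K_2$ reaches $X_{bad}$. We say that $V$ *meets* it if, for every nominal run with event string $s$ and current command $\gamma$,

$$s\in K_2,\qquad\text{and}\qquad s\sigma\in K_1\ \Rightarrow\ \sigma\in\gamma .$$

For deterministic $V$ this says $K_1\subseteq L(V/G)\subseteq K_2$. For randomized $V$ it requires the same for every outcome of the random choices.

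### B. An actuator attack model

The attacker can enable or disable the *attackable* events $\Sigma_{c,a}\subseteq\Sigma_c$. It sees the *visible* events $\Sigma_{o,a}\subseteq\Sigma$ and all transmitted commands. Let $P_a(\sigma)=\sigma$ if $\sigma$ is visible, and $P_a(\sigma)=\epsilon$ otherwise.

The *view* of a run is a word that starts with the first command. An event $\sigma\in\Sigma_o$ followed by a command $\gamma'$ appends the letter $(P_a(\sigma),\gamma')$, unless this step is *silent*. An event in $\Sigma_{o,a}\setminus\Sigma_o$ appends itself. There are two protocols.

- **ER (every reading):** no step is silent.
- **OC (on change):** a step is silent if $P_a(\sigma)=\epsilon$ and $\gamma'$ equals the previous command.

In both, the current command is the last command $\gamma(v)$ of the view $v$.

An *attacker* $A$ maps views to subsets of $\Sigma_{c,a}$. *Attacked runs* are defined like nominal runs, except that at view $v$ the plant obeys $(\gamma(v)\setminus\Sigma_{c,a})\cup A(v)$. An observable event raises an *alarm* if the decision point that it completes occurs in no nominal run. The system then halts.

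The attacker is *covert* if every alarm finds the plant in $X_{bad}$, and *damaging* if some attacked run reaches $X_{bad}$. The supervisor is *resilient* if no attacker is both covert and damaging.

**Problem 1.** Given $G$, the four sub-alphabets, a protocol and $(K_1,K_2)$, find a resilient supervisor that meets $(K_1,K_2)$, or report that none exists. □

**Problem 2.** Solve Problem 1 with the further requirement that the supervisor be nonblocking. □

The *safety case* of Problem 1 has $K_1=\{\epsilon\}$, as in [5]. The *obfuscation case* has $K_1=K_2=L(S/G)$ for a given deterministic finite-state supervisor $S$, as in [6]. Except in Theorem 6 and one remark, we assume

$$\Sigma_{c,a}\subseteq\Sigma_{o,a}\subseteq\Sigma_o. \tag{1}$$

We do not assume $\Sigma_c\subseteq\Sigma_o$.

Consider a tank whose level is read once. Three uncontrollable readings lead from the initial state to states $L$, $M$ and $H$. The controllable event *open* is required at $H$, causes damage at $L$, and is undefined at $M$. The attackable event *pump* causes damage at $L$ and $H$. At $M$ it is harmless but is not part of the prescribed behavior. The supervisor observes everything, only *pump* is visible, and the protocol is ER.

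The supervisor must issue $\Sigma_{uc}$ at $L$ and $\Sigma_{uc}\cup\{open\}$ at $H$. At $M$ it may issue either. A deterministic supervisor leaves one of these two commands unused at $M$. On seeing that command, the attacker knows that starting the pump will cause damage. So there is no deterministic solution.

### C. A characterization of resilience

Call a pair $(E,\gamma)$ with $E\subseteq X$ *exposed* if $\varnothing\neq\xi(E,\sigma)\subseteq X_{bad}$ for some $\sigma\in\Sigma_{c,a}\setminus\gamma$. Let $E(v)$ be the set of end states of the nominal runs with view $v$. For deterministic supervisors under ER with $\Sigma_c\subseteq\Sigma_o$, the next lemma is due to [5].

**Lemma 1.** A supervisor that meets the specification is resilient if and only if no pair $(E(v),\gamma(v))$ is exposed. □

*Proof:* By (1), an event executed against the current command is observable, so it raises an alarm at once. Hence every attacked run is a nominal run, possibly followed by one such event.

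Suppose $\sigma$ exposes $(E(v),\gamma(v))$. The attacker that leaves all commands unchanged, except that it enables $\sigma$ at $v$, is covert and damaging.

Conversely, let $A$ be covert and damaging. Damage is reached by some $\sigma\in A(v)\setminus\gamma(v)$ after a nominal run with some view $v$. Each attackable event of a run appends a letter to its view, so whether $A$ permits a nominal run depends only on that view. Thus $A$ permits every nominal run with view $v$. Covertness then gives $\xi(E(v),\sigma)\subseteq X_{bad}$. ■

Replace $G$ by its product with complete recognizers of $K_1$ and $K_2$. There are then sets $X_1\subseteq X_2\subseteq X$ such that $s\in K_i$ if and only if $\xi(x_0,s)\in X_i$.

A *type* is a nonempty subset of $X$. Let $T$ be the set of types; when $\Sigma_o=\Sigma$, the singletons suffice. Let $U(t,\gamma)$ be the set of states reachable from $t$ by strings over $\gamma\setminus\Sigma_o$. For $\sigma\in\gamma\cap\Sigma_o$, put
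$$\delta(t,\gamma,\sigma)=\xi(U(t,\gamma),\sigma),$$
which is regarded as undefined if empty. The decision point $\epsilon$ has type $t_0=\{x_0\}$. If $p$ has type $t$, then $p\gamma\sigma$ has type $\delta(t,\gamma,\sigma)$.

A command $\gamma$ is *admissible* at $t$ if $U(t,\gamma)\subseteq X_2$ and $\gamma$ contains every event that leads from $U(t,\gamma)$ into $X_1$.

**Definition 1.** A *block* is a pair $(Z,\gamma)$ with $\varnothing\ne Z\subseteq T$, such that $\gamma$ is admissible at every $t\in Z$ and $\big(\bigcup_{t\in Z}U(t,\gamma),\gamma\big)$ is not exposed. □

If $(Z_1,\gamma)$ and $(Z_2,\gamma)$ are blocks, so is their *union* $(Z_1\cup Z_2,\gamma)$. Indeed, an event that exposes the union exposes one of the two parts.

By (1), the view of a run depends only on its history. Let $Z(v)$ be the set of types of those $p$ for which $p\gamma(v)$ is a nominal history with view $v$.

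**Lemma 2.** $V$ solves Problem 1 if and only if $(Z(v),\gamma(v))$ is a block for every view $v$ of a nominal run. □

*Proof:* By induction, if $p\gamma$ is a nominal history and $p$ has type $t$, the end states of the runs with this history form exactly $U(t,\gamma)$. So $V$ meets the specification if and only if all its commands are admissible. Moreover $E(v)=\bigcup_{t\in Z(v)}U(t,\gamma(v))$, and Lemma 1 applies. ■

## III. Synthesis of a Deterministic Supervisor

In this section the protocol is ER. A *population* is a nonzero vector $m\in\mathbb N^T$, and $\mathbf 1_t$ denotes a unit vector. Write $m'\sqsubseteq m$ if $m'\le m$ and the two vectors have the same support.

A *split* of $m$ is a decomposition $m=\sum_{\gamma\in\Gamma}m_\gamma$ in $\mathbb N^T$ such that $(\operatorname{supp}m_\gamma,\gamma)$ is a block whenever $m_\gamma\ne0$. Its *successors* are the nonzero vectors $n_{\gamma,a}$, for $\gamma\in\Gamma$ and $a\in\Sigma_{o,a}\cup\{\epsilon\}$, given by

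$$n_{\gamma,a}(t')=\sum_{t\in T}m_\gamma(t)\cdot\big|\{\sigma\mid P_a(\sigma)=a,\ \delta(t,\gamma,\sigma)=t'\}\big|. \tag{2}$$

**Procedure 1: (Deterministic Synthesis)**

1. Input: an instance of Problem 1.
2. For a population $m$ and a list $\Lambda$ of populations, evaluate $\mathrm{Solve}(m,\Lambda)$ as follows.
   - If $m'\sqsubseteq m$ for some $m'$ in $\Lambda$, succeed.
   - Otherwise, succeed if and only if $m$ has a split such that $\mathrm{Solve}(n,\Lambda m)$ succeeds for all its successors $n$.
3. If $\mathrm{Solve}(\mathbf 1_{t_0},\text{empty list})$ fails, report that there is no solution. Otherwise take a successful tree of calls. Let $W$ be the set of populations split in it, and fix one of these splits for each $m\in W$.
4. The *slots* of $m\in W$ are the triples $(m,t,i)$ with $1\le i\le m(t)$. Assign each command $\gamma$ to $m_\gamma(t)$ of the slots of type $t$.
5. For each $m\in W$ and each successor $n_{\gamma,a}$, choose $m'\in W$ with $m'\sqsubseteq n_{\gamma,a}$. Consider the pairs consisting of a slot $(m,t,i)$ with command $\gamma$ and an event $\sigma$ with $P_a(\sigma)=a$. For each $t'$, map the pairs with $\delta(t,\gamma,\sigma)=t'$ *onto* the slots of $m'$ of type $t'$.
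6. Output: the supervisor whose states are the slots, with initial state $(\mathbf 1_{t_0},t_0,1)$, the commands of Step 4 and the transitions of Step 5. □

Step 5 can be carried out. Each successor is either split in the tree or is $\sqsubseteq$-above an ancestor that is, so $m'$ exists. By (2), there are exactly $n_{\gamma,a}(t')$ pairs to be mapped. If this number is positive, it is at least $m'(t')\geq 1$, and otherwise $m'(t')=0$.

ACKERMANN is the class of problems decidable in time $\mathrm{Ack}(f(n))$ for some primitive recursive $f$. Completeness is under primitive recursive reductions [16].

**Lemma 3.** Procedure 1 terminates in Ackermannian time. □

*Proof:* We use the length bound for Dickson's lemma [17], [16]. It states that there is a primitive recursive $f$ with the following property. If a sequence in $\mathbb N^\ell$ has no member componentwise below a later member, and the entries of its $i$-th member are at most $r^i$, then its length is at most $\mathrm{Ack}(f(\ell+r))$.

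Append to each population the indicator vector of the complement of its support. This turns $\sqsubseteq$ into the componentwise order on $\mathbb N^{2|T|}$. Every list $\Lambda$ then becomes such a sequence, with $r=|\Sigma|+1$ by (2). This bounds the recursion depth. The total work is elementary in that bound and the input size. ■

**Theorem 1.** Under ER, if Problem 1 has a deterministic solution, then Procedure 1 returns a deterministic finite-state solution. Otherwise it reports that there is none. □

*Proof:* The *pre-view* of a decision point $p$ is the view of $p\gamma$ with the last command $\gamma$ removed.

(a) Let $V$ be a deterministic solution. For each pre-view $w$ that occurs, let $m^w(t)$ be the number of nominal decision points with pre-view $w$ and type $t$. This number is finite, because $w$ fixes their length. Sorting these points by their commands decomposes $m^w$, and by Lemma 2 this decomposition is a split. By (2), its successors are the vectors $m^{w'}$ for the pre-views $w'$ that extend $w$ by one step. Induction on the finite recursion tree shows that every call on some $m^w$ succeeds. In particular, the initial call succeeds.

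(b) Suppose the initial call succeeds. We claim that, for each pre-view that occurs under the output supervisor, the decision points with that pre-view occupy exactly the slots of one $m\in W$, each in a slot of its own type. This holds for the empty pre-view. It is preserved by each step because the maps of Step 5 are onto and respect types. Hence each $Z(v)$ equals some $\operatorname{supp}m_{\gamma(v)}$, and Lemma 2 applies. ■

In the tank example, the population after the reading is $\mathbf 1_L+\mathbf 1_M+\mathbf 1_H$, which has no split. Now let the sensor have two different readings that both lead to $M$. The population becomes $\mathbf 1_L+2\cdot\mathbf 1_M+\mathbf 1_H$, which splits into $\mathbf 1_L+\mathbf 1_M$ and $\mathbf 1_H+\mathbf 1_M$. The two populations have the same support, but only the second admits a deterministic solution.

## IV. Limits of Deterministic Synthesis

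### A. Reset machines

A *reset machine* $\mathcal M$ has finite sets $Q$ of locations and $C$ of counters, an initial location $q_0$, and a distinguished counter $b$. Each location carries one of four instructions:

- $\mathrm{inc}(c,q')$: increment $c$ and go to $q'$.
- $\mathrm{dec}(c,q')$: decrement $c$ and go to $q'$, blocking if $c=0$.
- $\mathrm{reset}(c,q')$: set $c$ to zero and go to $q'$.
- $\mathrm{choose}(q',q'')$, with $q'\ne q''$: go to either location.

A configuration $(q,\nu)\in Q\times\mathbb N^C$ is *live* if an infinite computation starts from it. A *lossy computation* may also lower counters between steps. Steps are monotone in $\nu$, so $(q,\nu)$ is live as soon as an infinite lossy computation starts from it.

We use two known facts.

**(F1)** Deciding whether $(q_0,0)$ is live is ACKERMANN-hard [11].

The result in [11] concerns termination of reset Petri nets. A net becomes a reset machine that repeatedly chooses a transition and executes it one counter at a time.

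**(F2)** It is undecidable whether $(q_0,n\mathbf 1_b)$ is live for some $n$ [12].

We recall the argument in our format. Let $N$ be a deterministic two-counter machine. Let $N'$ run $N$ while incrementing a third counter at every step. When $N$ halts, $N'$ counts all three counters down to zero and restarts.

To obtain $\mathcal M$ from $N'$, decrement $b$ before each increment and increment $b$ after each decrement. Replace each zero test on $c$ by a choice between resetting $c$ and taking the zero branch, or decrementing $c$ and taking the other branch.

If $N$ halts, $\mathcal M$ can copy $N'$ forever when $n$ is large. Conversely, consider an infinite computation of $\mathcal M$. The sum of the counters, taken between simulated instructions, never increases, and it drops whenever a nonzero counter is reset. So $\mathcal M$ eventually copies $N'$ faithfully with bounded counters. The third counter forces a restart, and then forces the fresh run of $N$ to halt.

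### B. A plant that counts

We build a plant $G_{\mathcal M}$ with initial state $q_0$ and one damage state, *bad*. All events are observable to the supervisor. The events $u_1,\dots,u_4$ are uncontrollable. There is a controllable *key* $k_q$ for each $q\in Q$. The attackable events are $\beta$ and $\alpha_c$ for $c\in C$, and only these are visible.

| State | Transitions |
|---|---|
| $q$ with $\mathrm{inc}(c,q')$ | $u_1\to q'$, $\ u_2\to y_c$ |
| $q$ with $\mathrm{dec}(c,q')$ | $u_1\to q'$, $\ u_2\to d_c$ |
| $q$ with $\mathrm{reset}(c,q')$ | $u_1\to q'$ |
| $q$ with $\mathrm{choose}(q',q'')$ | $u_1\to q'$, $\ u_2\to q''$, $\ u_3\to y_*$ |
| every $q\in Q$, in addition | $u_4\to need$, $\ k_q\to ok$, every other key $\to bad$ |
| $y_c$ | $u_1\to y_c$, $\ \alpha_c\to end$, $\ k_q\to bad$ if $q$ resets $c$ |
| $y_*$ | $u_1\to y_*$, $\ u_2\to y_*$, every $\alpha_c\to end$ |
| $d_c$ | $\alpha_c\to bad$, every key $\to bad$ |
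| $need$ | $\beta\to bad$ |
| $ok$ | $\beta\to end$ |

The value of counter $c$ will be the number of histories in $y_c$ that the attacker confuses with the simulated computation. A decrement uses up one of them to protect $d_c$. At a choice, the history in $y_*$ can protect one of the two branches forever. The states *need* and *ok* force the supervisor to announce each location by enabling its key.

An *$n$-plan* is a forest whose nodes each carry a state of $G_{\mathcal M}$ and a command. It has one root with state $q_0$ and $n$ roots with state $y_b$. A node with state $x$ and command $\gamma$ has one child, with state $\xi(x,\sigma)$, for each non-attackable $\sigma\in\gamma$ defined at $x$. The *trace* of a node is the sequence of commands from its root to it, inclusive. A plan is *good* if it satisfies the following.

- **(P1)** No command contains an event that leads from its node to *bad*.
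- **(P2)** If an attackable event leads from a node to *bad*, then it leads to *end* from some node with the same trace.

Put $\gamma_\varnothing=\Sigma_{uc}$ and $\gamma_q=\Sigma_{uc}\cup\{k_q\}$. A plan is *standard* if it uses only these commands, every $q$-node carries $\gamma_q$, and a finite automaton computes the command of each node from its root and path.

**Lemma 4.** If a good $n$-plan exists, then $(q_0,n\mathbf 1_b)$ is live. If $(q_0,n\mathbf 1_b)$ is live, then a good standard $n$-plan exists. □

*Proof:* (a) Take a good $n$-plan and a $q$-node $s$, where $q\in Q$. By (P2), the *need*-child of $s$ shares its trace with an *ok*-node. The parent of that node has the same command as $s$, and this command contains a key. By (P1), that key is $k_q$, and it is the only key in the command. So the trace of a location node determines the locations on its path, and distinct location nodes have distinct traces.

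For a location node $s$, let $\nu_s(c)$ be the number of $y_c$-nodes with the trace of $s$. Call $s$ *bare* if no $y_*$-node has its trace. The root $q_0$ is bare, and its vector is at most $n\mathbf 1_b$.

Let $s$ be a bare $q$-node. Among the nodes with its trace, only $s$ and the $y_c$-nodes have children, and each $y_c$-node has exactly one. So the nodes whose traces extend that of $s$ by one command are the children of $s$, together with $\nu_s(c)$ further $y_c$-nodes for each $c$. We choose a location child $s'$ of $s$. It is the $u_1$-child except possibly in the last case below.

- If $q$ increments $c$, then $\nu_{s'}\le\nu_s+\mathbf 1_c$.
- If $q$ resets $c$, then $\nu_s(c)=0$ by (P1), since the command contains $k_q$. Also $\nu_{s'}\le\nu_s$.
- If $q$ decrements $c$, no $y_*$-node is available, so by (P2) the $d_c$-child of $s$ shares its trace with a $y_c$-node. Their command has no key, so this trace is not that of $s'$. Hence $\nu_s(c)\ge1$ and $\nu_{s'}\le\nu_s-\mathbf 1_c$.
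- If $q$ chooses, the $y_*$-child of $s$ shares its trace with at most one of the two location children. Let $s'$ be a location child with a different trace. Then $\nu_{s'}\le\nu_s$.

In every case $s'$ is bare, and passing from $s$ to $s'$ is a lossy step of $\mathcal M$. Iterating gives an infinite lossy computation, so $(q_0,n\mathbf 1_b)$ is live.

(b) Take an infinite computation from $(q_0,n\mathbf 1_b)$. By Dickson's lemma, it visits some location twice, the second time with counters at least as large. Lowering the counters closes a loop. This gives an ultimately periodic lossy computation $(q_i,\nu_i)_{i\ge0}$. Lowering further, we may assume that $\nu_i(c)=0$ whenever $q_i$ resets $c$. Let $s_0,s_1,\dots$ be the corresponding path of location nodes.

Every $q$-node carries $\gamma_q$. Every other node carries $\gamma_\varnothing$, with two exceptions.

*Ranked nodes.* Give the roots $y_b$ the ranks $1,\dots,n$. If $q_i$ increments $c$, give the $y_c$-child of $s_i$ the rank $\nu_i(c)+1$. A ranked $y_c$-node at depth $i$ whose rank is at most $\nu_i(c)$ carries $\gamma_{q_i}$ and passes its rank to its child. Any other $y_c$-node carries $\gamma_\varnothing$ and passes on no rank. By induction, at depth $i$ there are $y_c$-nodes of ranks $1,\dots,\nu_i(c)$ with the trace of $s_i$.

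*Shadows.* If $q_i$ chooses, the $y_*$-child of $s_i$ *shadows* the location child other than $s_{i+1}$. Suppose a $y_*$-node shadows a location node $z$. For $j=1,2$, its $u_j$-child then shadows the $u_j$-child of $z$, provided that this child exists and is a location node or a $d_c$-node. A shadow carries the command of the node that it shadows, so the two have the same trace.

Property (P1) holds, because a $y_c$-node carries $\gamma_{q_i}$ only if $\nu_i(c)\ge1$, in which case $q_i$ does not reset $c$.

For (P2), each *need*-node has the trace of its *ok*-sibling. If $q_i$ decrements $c$, then $\nu_{i+1}(c)<\nu_i(c)$. So the $y_c$-node of rank $\nu_i(c)$ at depth $i+1$ carries $\gamma_\varnothing$ and has the trace of the $d_c$-child of $s_i$. Every other $d_c$-node lies below a branch not taken, and therefore has a shadow.

Finally, an automaton needs to remember only the plant state, the position in the ultimately periodic computation, and a bounded rank or the state of a shadowed node. ■

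### C. The lower bounds

For each plant below, let $K_{safe}$ be the set of strings that avoid *bad*. Let $K_{nom}$ be the set of those that also contain no attackable event. The latter is the closed-loop behavior of a state-feedback supervisor.

Since $\Sigma_o=\Sigma$, we identify the nominal runs of a deterministic $V$ with the strings of $L(V/G)$. If an attackable event $\sigma$ leads from such a string to *bad*, a *cover* of it is a string of $L(V/G)$ with the same view from which $\sigma$ leads to *end*. By Lemma 1, a deterministic $V$ with $L(V/G)\subseteq K_{safe}$ is resilient if and only if all such strings have covers.

**Theorem 2.** Under ER, the existence of a deterministic solution of Problem 1 is ACKERMANN-complete. It is ACKERMANN-hard both in the safety case and in the obfuscation case, even if $\Sigma_o=\Sigma$ and $\Sigma_{o,a}=\Sigma_{c,a}$. □

*Proof:* The upper bound follows from Lemma 3 and Theorem 1. For the lower bound, take $G=G_{\mathcal M}$. The view of a string without attackable events is just its sequence of commands.

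Suppose $V$ is deterministic and resilient, with $L(V/G)\subseteq K_{safe}$. Its strings without attackable events form a good $0$-plan, so $(q_0,0)$ is live. Conversely, if $(q_0,0)$ is live, a good standard $0$-plan is a resilient supervisor with $L(V/G)=K_{nom}$.

So (F1) reduces both to the specification $(\{\epsilon\},K_{safe})$ and to the specification $(K_{nom},K_{nom})$. ■

The next two proofs add an initial phase in which the supervisor chooses a finite starting value for $b$. Both use a new event $\tau$, which is uncontrollable and visible.

**Theorem 3.** Under ER, the existence of a deterministic solution of Problem 2 is undecidable, even if $K_1=\{\epsilon\}$ and $\Sigma_o=\Sigma$. The same holds for deterministic finite-state solutions. □

*Proof:* Add the following states to $G_{\mathcal M}$, with $x_0$ initial. The new events *wait* and *go* are controllable, and are neither visible nor attackable.

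| State | Transitions |
|---|---|
| $x_0$ | $u_1\to w$, $\ u_2\to gen$ |
| $w$ | $wait\to w$, $\ go\to ready$ |
| $ready$ | $\tau\to q_0$ |
| $gen$ | $u_1\to gen$, $\ u_2\to pool$ |
| $pool$ | $u_1\to pool$, $\ \tau\to y_b$ |

Mark every state except $w$ and *bad*, and take the specification $(\{\epsilon\},K_{safe})$.

Let $V$ be a deterministic solution. Since $V$ is nonblocking, $L(V/G)$ contains a string $u_1\,wait^j\,go\,\tau$. Let $v$ be its view. Under ER, $v$ fixes the length of a string and the position of $\tau$. So the strings with view $v$ are this one and a finite number $n$ of strings ending in $y_b$.

Their extensions without attackable events form an $n$-plan. A cover of one of its nodes has a view that extends $v$, so it is itself a node with the same trace. The plan is therefore good, and $(q_0,n\mathbf 1_b)$ is live.

Conversely, let $(q_0,n\mathbf 1_b)$ be live, where we may take $n\ge1$. To a string of length $i$ without $\tau$, assign the command $\Sigma_{uc}\cup\{wait\}$ if $i<n$, the command $\Sigma_{uc}\cup\{go\}$ if $i=n$, and $\Sigma_{uc}$ if $i>n$. At length $n+1$ there is one string in *ready* and there are $n$ strings in *pool*, all with the same view. After $\tau$, treat these as the roots of a good standard $n$-plan. All other strings containing $\tau$ stay in $y_b$, and receive $\Sigma_{uc}$. This supervisor is finite-state, safe, nonblocking and resilient.

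Both claims now follow from (F2). ■

**Theorem 4.** Under OC, the existence of a deterministic solution of Problem 1 is undecidable, both in the safety case and in the obfuscation case, even if $\Sigma_o=\Sigma$. The same holds for deterministic finite-state solutions. □

*Proof:* First modify $G_{\mathcal M}$. Replace each transition $x\xrightarrow{\sigma}x'$, with $\sigma$ not attackable and $x'\ne bad$, by $x\xrightarrow{\sigma}\cdot\xrightarrow{\tau}x'$ through a new intermediate state. Then add the following states, with $x_0$ initial. The new event $k$ is controllable, and is neither visible nor attackable.

| State | Transitions |
|---|---|
| $x_0$ | $u_1\to ready$, $\ u_2\to gen$, $\ u_3\to g$, $\ k\to bad$ |
| $ready$ | $\tau\to q_0$, $\ k\to bad$ |
| $gen$ | $u_1\to gen$, $\ u_2\to pool$, $\ \alpha_b\to end$ |
| $pool$ | $\tau\to y_b$ |
| $g$ | $k\to ok$, $\ u_4\to need$, $\ \alpha_b\to bad$ |

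(a) Let $V$ be deterministic and resilient, with $L(V/G)\subseteq K_{safe}$. Let $\gamma_0$ be its first command, so $k\notin\gamma_0$.

A cover of $u_3u_4$ contains no visible event, so it must be $u_3k$. Hence the command $\gamma$ after $u_3$ contains $k$, and $u_3$ has the view $\gamma_0(\epsilon,\gamma)$. A cover of $u_3$ also contains no visible event, so it is $u_2u_1^N$ for some $N$. Every extension of $u_2u_1^N$ therefore has a view that starts with $\gamma_0(\epsilon,\gamma)$.

The view $v$ of $u_1\tau$ does not start in this way, because $k$ is disabled at *ready*. So the strings that have view $v$ and end with $\tau$ are $u_1\tau$ and some of the strings $u_2u_1^ju_2\tau$ with $j<N$. Let $n\le N$ be the number of the latter.

Take these strings as roots. The nodes are their extensions that end with $\tau$ and contain no attackable event, and each carries the command issued after it. This is an $n$-plan satisfying (P1).

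A cover of a node has a view that extends $v$, and it ends in a state of $G_{\mathcal M}$ entered by $\tau$. It is thus a node. Since $\tau$ is visible, the view contains the command issued after each $\tau$, so the cover has the same trace. Hence the plan is good, and $(q_0,n\mathbf 1_b)$ is live.

(b) Conversely, let $(q_0,n\mathbf 1_b)$ be live. Assign $\Sigma_{uc}\cup\{k\}$ to $u_3$ and to $u_2u_1^n$. Assign $\Sigma_{uc}$ to all other strings without $\tau$. Then $u_2u_1^n$ covers $u_3$, and $u_3k$ covers $u_3u_4$.

The string $u_1$ and the $n$ strings $u_2u_1^ju_2$ with $j<n$ consist of silent steps, so they have the same view. After $\tau$, treat them as the roots of a good standard $n$-plan, and repeat the current command at each intermediate state. Nodes with equal traces then have equal views. All other strings containing $\tau$ receive $\Sigma_{uc}$, and they visit only $y_b$ and its intermediate state. This supervisor is finite-state and resilient, with $L(V/G)=K_{nom}$.

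So (F2) reduces to both specifications $(\{\epsilon\},K_{safe})$ and $(K_{nom},K_{nom})$. ■

A given finite-state supervisor can be checked in elementary time, using Lemma 1 and a subset construction. Consequently, the size of a smallest deterministic finite-state solution has no primitive recursive bound under ER, and no computable bound under OC. So no such size bound can make the searches of [6], [7] complete.

The lower bounds for obfuscation also survive if the attacker must never raise an alarm at all. Make the attackable events unobservable to the supervisor, and add at *end* a self-loop on a new uncontrollable observable event. A harmful attack then raises no alarm, while a harmless one still can. Exactly the same attackers succeed.

## V. Synthesis of the Supremal Randomized Supervisor

We now allow randomization and treat both protocols together. We solve Problem 2, which becomes Problem 1 when $X_m=X$.

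For a block $B=(Z,\gamma)$ and $a\in\Sigma_{o,a}\cup\{\epsilon\}$, put
$$\mathrm{Post}(B,a)=\{\delta(t,\gamma,\sigma)\mid t\in Z,\ P_a(\sigma)=a\}.$$
We say that a set $Y\subseteq T$ *generates* the block $(Z,\gamma)$ in the following cases.

- Under ER: $Z\subseteq Y$.
- Under OC: every type in $Z$ is reachable from $Y\cap Z$, without leaving $Z$, by moves $t\mapsto\delta(t,\gamma,\sigma)$ with $P_a(\sigma)=\epsilon$.

Enlarging $Y$ preserves this relation. If $Y$ generates two blocks with the same command, it generates their union.

For a family $\mathcal B$ of blocks, define a graph $\mathcal G(\mathcal B)$. Its nodes are the triples $(x,t,B)$ with $B=(Z,\gamma)\in\mathcal B$, $t\in Z$ and $x\in U(t,\gamma)$. Each $\sigma\in\gamma$ with $x'=\xi(x,\sigma)$ defined gives the following edges.

- If $\sigma\notin\Sigma_o$, there is an edge to $(x',t,B)$.
- If $\sigma\in\Sigma_o$, let $t'=\delta(t,\gamma,\sigma)$. There is an edge to $(x',t',B')$ for each $B'=(Z',\gamma')\in\mathcal B$ with $t'\in Z'$ that satisfies one further condition. If the step $\sigma\gamma'$ after $\gamma$ is silent, the condition is $B'=B$. Otherwise it is that $\mathrm{Post}(B,P_a(\sigma))$ generates $B'$.

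A node is *sound* if every $\sigma\in\gamma$ defined at $x$ labels an outgoing edge, and some node whose state is in $X_m$ is reachable from it. The family is *closed* if all its nodes are sound.

**Procedure 2: (Supremal Randomized Synthesis)**

1. Input: an instance of Problem 2.
2. Start from the family of all blocks. Repeatedly delete a block that has an unsound node, until none is left. Call the result $\mathcal B_*$.
3. Let $\max(Y,\gamma)$ be the union of the blocks of $\mathcal B_*$ with command $\gamma$ that $Y$ generates, if there are any.
4. If $\{t_0\}$ generates no block of $\mathcal B_*$, report that there is no solution.
5. Output: the supervisor $V_*$ with states $(t,B)$, defined as follows.
   - Initially it may issue any $\gamma$ for which $\max(\{t_0\},\gamma)$ exists, and it enters $(t_0,\max(\{t_0\},\gamma))$.
   - In state $(t,B)$ with $B=(Z,\gamma)$, on observing $\sigma$, let $t'=\delta(t,\gamma,\sigma)$. For each $\gamma'$, let $B'=B$ if the step $\sigma\gamma'$ is silent, and $B'=\max(\mathrm{Post}(B,P_a(\sigma)),\gamma')$ otherwise. It may issue $\gamma'$ if $B'$ exists and contains $t'$, and it then enters $(t',B')$. □

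Write $B\subseteq\hat B$ if the two blocks have the same command and the types of $B$ are among those of $\hat B$.

**Lemma 5.** $\mathcal B_*$ is closed and contains every closed family. It also contains the union of any two of its blocks that have the same command. □

*Proof:* Adding blocks to a family only adds nodes and edges. So Step 2 never deletes a block of a closed family, which gives the first statement.

Let $B\subseteq\hat B$ belong to a family, and consider an edge from $(x,t,B)$ to $(x',t',B')$. We have the following *matching property*. If the step is unobservable or silent, then $B'=B$, and the same event labels an edge from $(x,t,\hat B)$ to $(x',t',\hat B)$. Otherwise it labels an edge from $(x,t,\hat B)$ to $(x',t',B')$, because $\mathrm{Post}$ and generation are monotone.

Now add to $\mathcal B_*$ the union $\hat B$ of two of its blocks. For each new node $(x,t,\hat B)$, one of those two blocks, say $B$, contains $t$. The new node matches every path from the sound node $(x,t,B)$, so it is sound. The enlarged family is closed, and hence equals $\mathcal B_*$. ■

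**Theorem 5.** Under either protocol, Procedure 2 returns a solution of Problem 2 if one exists, and otherwise reports that there is none. The returned supervisor $V_*$ is finite-state. It is supremal: every nominal run of every solution is a nominal run of $V_*$. The running time is doubly exponential, and singly exponential when $\Sigma_o=\Sigma$. □

*Proof:* (a) Suppose $V_*$ is returned. By Lemma 5, all blocks in its states belong to $\mathcal B_*$. By the matching property and the maximality in Step 3, $V_*$ can follow any path of $\mathcal G(\mathcal B_*)$ from $(x,t,B)$ whenever its state is $(t,\hat B)$ with $B\subseteq\hat B$. It uses the same events and commands, and its block always contains the block on the path. Since all nodes are sound, $V_*$ has a command at every nominal decision point and is nonblocking.

The block in the state of $V_*$ depends only on the view $v$. We claim that it is $(Z(v),\gamma(v))$. By construction it contains $Z(v)$.

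For the converse, use induction on the length of $v$. Let $Y$ be the set from which this block was generated, namely $\{t_0\}$ or a set $\mathrm{Post}(B,a)$. By the induction hypothesis, every type in $Y$ occurs at a decision point at which issuing $\gamma(v)$ would produce the view $v$. The supervisor may issue $\gamma(v)$ there whenever the type lies in the block. Under OC, it may also take every silent step that stays inside the block. So all types of the block belong to $Z(v)$.

By Lemma 2, $V_*$ is a solution.

(b) Let $V$ be any solution, and let $\mathcal B$ be the family of its blocks $B(v)=(Z(v),\gamma(v))$. A history with view $v(a,\gamma')$ arises from a history with view $v$ by one non-silent step, followed by silent steps. Hence $\mathrm{Post}(B(v),a)$ generates $B(v(a,\gamma'))$. In the same way, $\{t_0\}$ generates the block of each one-letter view. So every nominal run of $V$ traces a path in $\mathcal G(\mathcal B)$.

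Every node of $\mathcal G(\mathcal B)$ is the end of such a path. Since $V$ always has a command and is nonblocking, $\mathcal B$ is closed. Lemma 5 gives $\mathcal B\subseteq\mathcal B_*$, so Step 4 does not fail. By (a), $V_*$ can follow every nominal run of $V$.

(c) There are at most $2^{|T|}|\Gamma|$ blocks, and the procedure takes time polynomial in this number and the input size. We have $|T|\le2^{|X|}$ in general, and $|T|\le|X|$ when $\Sigma_o=\Sigma$. ■

In the original tank example, the maximal blocks after the reading pair $M$ with $L$ under the command $\Sigma_{uc}$, and $M$ with $H$ under the command $\Sigma_{uc}\cup\{open\}$. So $V_*$ tosses a coin at $M$. The plant behaves exactly as before, and the attacker can never start the pump without risking a premature alarm.

We finish by showing that Theorems 1 and 5 need assumption (1).

**Theorem 6.** Under ER, if either inclusion in (1) is dropped, the obfuscation case of Problem 1 is undecidable. This holds for deterministic and for randomized supervisors, whether or not they must be finite-state. □

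*Proof:* Take a deterministic Turing machine that moves its head at every step. Write its configurations as words over an alphabet $\Delta$. Let $\mathit{Init}$ be the set of initial configurations on blank tapes of any length, and $\mathit{Acc}$ the set of accepting configurations. Let $\mathrm{Step}$ be the length-preserving partial successor function, which is undefined on halting configurations. Finite automata recognize $\mathit{Init}$, $\mathit{Acc}$, the domain of $\mathrm{Step}$, and its graph read letter by letter.

Let $\Delta'$ be a primed copy of $\Delta$. The plant generates $w'_1h_1\cdots w'_nh_n\#$ for all $w,h\in\Delta^n$ and $n\ge1$. After $\#$, it has these transitions on two further events $\kappa$ and $\alpha$.

- $\kappa$ leads to *end* if $h\in \mathit{Init}$, and to *bad* if $h\in \mathit{Acc}$.
- $\alpha$ leads to *bad* if $h=w$ and $\mathrm{Step}(w)$ is defined.
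- $\alpha$ leads to *end* if $h=\mathrm{Step}(w)$ or $h\in \mathit{Acc}$.

Let $\Sigma_c=\Delta'\cup\{\kappa,\alpha\}$ and $\Sigma_o=\Sigma\setminus\Delta'$. Start with $\Sigma_{c,a}=\{\alpha\}$ and $\Sigma_{o,a}=\{\#,\alpha\}$, and add $\Delta'$ to exactly one of these two sets. Either choice violates exactly one inclusion in (1). The attacker can then either watch $w$ or, by counting commands, dictate it.

The prescribed behavior consists of the strings that avoid $\alpha$ and *bad*. It is obtained by enabling $\Delta'$ throughout, and $\kappa$ after $h\#$ exactly when $h\in \mathit{Init}$. Under any supervisor with this behavior, only $\alpha$ can take an attacked run outside the nominal runs.

Suppose the machine rejects the blank tape. The set $R$ of configurations reachable from $\mathit{Init}$ then consists of finitely many words padded with blanks. So $R$ is regular and disjoint from $\mathit{Acc}$. Let $V$ always issue $\Sigma_{uc}\cup\Delta'$, adding $\kappa$ after $h\#$ exactly when $h\in R$.

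A damaging run has $h=w$. Replace $h$ by $\mathrm{Step}(w)$ if $w\in R$, and by an accepting configuration of the same length otherwise. The primed events and all views are unchanged. So the attacker permits this run too, and $\alpha$ raises an alarm in *end*. Thus $V$ is a deterministic finite-state solution.

Suppose instead that the machine accepts, through configurations $w^0,\dots,w^\ell$ of a common length, and that $V$ is a solution. Let $\bar\gamma$ be a command sequence that $V$ can issue on observing $w^0\#$. Its last command contains $\kappa$, so $V$ cannot issue $\bar\gamma$ on any $h\#$ with $h\in \mathit{Acc}$.

Assume that $V$ can issue $\bar\gamma$ on $w^i\#$, where $i<\ell$. Consider the attacker that watches for, or dictates, $w=w^i$, and enables $\alpha$ against the command only after $\#$ and the commands $\bar\gamma$. It is damaging, so it is not covert. Hence $V$ can issue $\bar\gamma$ on some $h\#$ with $h=w^{i+1}$ or $h\in \mathit{Acc}$, and the latter is excluded. By induction, $V$ can issue $\bar\gamma$ on $w^\ell\#$. This contradicts $w^\ell\in \mathit{Acc}$.

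The machines that accept the blank tape and those that reject it are recursively inseparable. This proves all versions of the statement. ■

## VI. Conclusions

We have determined when resilient supervisors can be synthesized against covert actuator attackers that eavesdrop on commands and satisfy (1). For deterministic supervisors that transmit after every reading, synthesis and obfuscation are decidable and ACKERMANN-complete. Requiring nonblockingness, or suppressing repeated commands, makes synthesis undecidable. For randomized supervisors, all these problems have a supremal finite-state solution whenever they are solvable, and it is computable in elementary time.

For a designer, this suggests randomizing the parts of a command that have no effect on the plant in its current situation. In obfuscation, that leaves the closed-loop behavior unchanged for every outcome of the coin tosses.

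We have not proved a matching lower bound for Procedure 2. Nor have we treated attackers for which damage must remain reachable from every attacked run, as in the strong attacks of [1].
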